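\documentclass{amsart}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\a{{\alpha}}
\def\ol{\overline}
\def\dist{{\rm dist}}
\def\eps{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\title[Reflected random walks without moment assumptions]{Martin boundary of a reflected random walk on a half-space without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Martin boundary. Reflected random walk. Heavy tails. Ratio limit theorem.}
\subjclass{Primary 60J50; Secondary 60F10; 60J45}

\begin{document}
\begin{abstract}
The Martin compactification of a reflected random walk on $\Z^{d-1}\times\N$ is described for jump laws with regular tails of arbitrary size. No moment is required, whereas the known results need all exponential moments. Heavy jumps from the boundary produce whole segments of Martin boundary points that are not harmonic, and a sequence having a limit direction need not converge. When the vertical jumps are bounded, the non-tangential limits are described for completely arbitrary horizontal tails. Without regularity the Martin boundary can be infinite-dimensional, whatever subexponential moment is imposed. The proof rests on a ratio limit theorem which remains valid when the target is reached by a few big jumps.
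\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec1}

Let $(Z(t))$ be a transient irreducible Markov chain on a countable set $E$, with Green's function $G$ and a reference point $0$. A sequence $z_n$ leaving every finite set converges to a point of the Martin boundary when the kernels
\[
K(z,z_n)=G(z,z_n)/G(0,z_n)
\]
converge for all $z\in E$. We identify this point with the limit function, which is always superharmonic. The limits that are minimal harmonic form the minimal Martin boundary. Every positive harmonic function is an integral of them, and the Doob transform of the chain by such a function $h$ converges almost surely to $h$ (see Woess~\cite{Woess}).

Ney and Spitzer~\cite{NS} identified the Martin boundary of a homogeneous random walk with drift on $\Z^d$ under a Cram\'er condition. Kurkova and Malyshev~\cite{KM} treated reflected walks in the half-plane and in the quadrant with nearest neighbor jumps in the interior. The result closest to ours is Theorem~1 of Ignatiouk-Robert~\cite{IR10}, on walks in $\Z^{d-1}\times\N$ with a jump law $\mu$ in the interior and a jump law $\mu_0$ on the boundary. It assumes that the height is aperiodic and decreases by at most one per step, that the mean of $\mu$ is non-zero and not opposite in direction to that of $\mu_0$, and that both laws have \emph{all} exponential moments. It provides a convex set $\hat D$ and functions $h_a$ such that $K(\cdot,z_n)\to h_a$ whenever the direction of $z_n$ approaches the normal cone to $\hat D$ at $a$. In particular,
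\begin{itemize}
\item[--] every sequence going to infinity with a limit direction converges;
\item[--] every point of the Martin boundary is a minimal harmonic function.
\end{itemize}
This theorem was extended in~\cite{IRt} to sub-stochastic laws and to $t$-Martin boundaries, again with all exponential moments. The later results on killed walks with drift in cones~\cite{IR20} and on reflected Brownian motion in the half-plane~\cite{EF} also belong to the light-tailed setting.

In the present paper the moment assumption is removed, together with the conditions on the means, the period and the downward jumps. We ask instead that the tails be regular wherever they are heavy enough to matter. This requirement is empty for the laws of~\cite{IR10}, and it allows polynomial, stretched exponential and exponential tails. Both of the above properties may then fail, and the compactification has one additional real parameter. We also prove that the regularity cannot be dropped.

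\subsection{Main results}
Let $d\ge2$, $\N=\{0,1,\ldots\}$, $E=\Z^{d-1}\times\N$, $E_0=\Z^{d-1}\times\{0\}$ and $E_+=E\setminus E_0$. We write $z=(x,y)$ and $a=(\a,\beta)$, where $y$ and $\beta$ are the last coordinates, and we let $z^+=(x,\max\{y,0\})$. The canonical basis is $e_1,\ldots,e_d$. Given probability measures $\mu$ on $\Z^d$ and $\mu_0$ on $E$, the process $Z(t)=(X(t),Y(t))$ jumps from $z$ to $(z+w)^+$, where $w$ has law $\mu$ if $z\in E_+$ and law $\mu_0$ if $z\in E_0$. Its transition matrix is $P=(p(z,z'))$. We always assume the following.
\begin{enumerate}
\item[(H1)] {\em The random walk with jump law $\mu$ is irreducible on $\Z^d$, $\mu_0(E_+)>0$, and $(Z(t))$ is transient.}
\end{enumerate}
The model of~\cite{IR10} corresponds to the next condition, which is assumed only where stated.
\begin{enumerate}
\item[(H0)] {\em $\mu(x,y)=0$ for $y<-1$.}
\end{enumerate}
Let $\tau=\inf\{t\ge1:Z(t)\in E_0\}$, and consider the possibly infinite functions
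\[
\varphi(a)=\sum_w\mu(w)e^{a\cdot w},\quad \varphi_0(a)=\sum_w\mu_0(w)e^{a\cdot w},\quad
\psi(\a)=\E_0\bigl(e^{\a\cdot X(\tau)};\,\tau<\infty\bigr).
\]
They define the convex sets
\begin{gather*}
D=\{\varphi\le1\},\qquad \Theta=\{\psi\le1\},\qquad C=\{a:\varphi_0(sa)<\infty\text{ for all }0\le s<1\},\\
D_\Theta=D\cap(\Theta\times\R),\qquad \hat D=D_\Theta\cap C .
\end{gather*}
All of them contain the origin, and $D$ and $\Theta$ are compact. In~\cite{IR10} one has $C=\R^d$. Denote by $\sigma_A(q)=\sup_{a\in A}a\cdot q$ the support function of a set $A$. If $C$ cuts off a part of $D_\Theta$, we ask that the tail of $\mu_0$ have the corresponding logarithmic size.
\begin{enumerate}
\item[(H2)] {\em Either $D_\Theta\subset C$, or $C$ is closed and for every $q\ne0$ with $\sigma_C(q)<\infty$ there are $w_n\in E$ with $w_n/n\to q$ and $\liminf_n n^{-1}\log\mu_0(w_n)\ge-\sigma_C(q)$.}
\end{enumerate}
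The set $\hat D$ is then compact. We let $I=\sigma_{\hat D}$. For a compact convex set $A$, let $\partial_+A$ be the set of $a\in A$ such that $a+\eps e_d\notin A$ for all $\eps>0$. For $a\in\partial_+\hat D$ we put
\[
V(a)=\{q\in\R^{d-1}\times\R_+ : a\cdot q=I(q)\}.
\]
These cones are non-zero and cover the half-space. We say that $z_n\in E$ \emph{tends to $V(a)$} if $|z_n|\to\infty$ and $\dist(V(a),z_n/|z_n|)\to0$.

For $a\in D_\Theta$, let $u_a(z)=e^{a\cdot z}$ and $v_a(z)=0$ on $E_0$, and for $z\in E_+$ let
\begin{align*}
u_a(z)&=\E_z\bigl(e^{a\cdot Z(\tau)};\,\tau<\infty\bigr),\\
v_a(z)&=\sum_{t\ge0}\E_z\bigl(e^{a\cdot Z(t)};\ 0<Y(t)<Y(j)\text{ for all }j<t\bigr).
\end{align*}
These functions are finite. With the convention $1/\infty=0$, we define
\be\label{e1-1}
h_{a,c}=u_a+c\,v_a,\qquad c(a)=\frac{1-\psi(\a)}{\sum_w\mu_0(w)v_a(w)},\qquad h_a=h_{a,c(a)} .
\ee
The function $h_{a,c}$, $c\ge 0$, is superharmonic exactly when $c\le c(a)$. Under (H0) everything is explicit: if $\ol a=(\a,\ol\beta)$ is the lowest point of $D$ over $\a$, then
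\be\label{e1-2}
u_a(z)=e^{\ol a\cdot z},\qquad \psi(\a)=\varphi_0(\ol a),\qquad v_a(z)=e^{a\cdot z}\sum_{k=0}^{y-1}e^{k(\ol\beta-\beta)} .
\ee
In the setting of~\cite{IR10}, $h_a$ is thus the function of that paper normalized by $h_a(0)=1$.

\medskip\noindent
{\bf Definition.} {\em Let $\langle a,w\rangle=\max\{a\cdot w,a\cdot w^+\}$. A sequence $w_n\in\Z^d$ with $|w_n|\to\infty$ is \emph{$a$-heavy} for a law $\lambda$ if
\[
\lambda(w_n)\ge\exp\bigl(-\langle a,w_n\rangle-o(|w_n|)\bigr).
\]
The law $\lambda$ is \emph{light} at $a$ if it has no such sequence. It is \emph{regular} at $a$ if
\[
\lambda(w_n+b)/\lambda(w_n)\to e^{-a\cdot b}
\]
for every $a$-heavy sequence and every $b\in E_0$, and \emph{fully regular} at $a$ if this holds for every $b\in\Z^d$.}
\medskip

Our hypothesis at a point $a\in\partial_+\hat D$ is the following.
\begin{enumerate}
\item[(R)] {\em Both $\mu$ and $\mu_0$ are regular at $a$. If $\psi(\a)<1$, then $\mu$ is fully regular at $a$.}
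\end{enumerate}
A light law is fully regular. The conditions (H2) and (R) hold on all of $\partial_+\hat D$ as soon as each of the two laws either has all exponential moments or is of the form
\be\label{e1-3}
\ell(w)e^{-\gamma|w|},\qquad \gamma\ge0,\quad \ell>0,\quad \lim_{|w|\to\infty}\ell(w+b)/\ell(w)=1\ \text{ for all } b,
\ee
on $\Z^d$ for $\mu$ and on $E$ for $\mu_0$ (see Lemma~\ref{lem2-3}). With $\gamma=0$ this includes laws having no moment of any positive order.

\begin{theorem}\label{th1}
Under the hypotheses (H1) and (H2), the following assertions hold.
\begin{itemize}
\item[(i)] For every $z\in E$, $\log G(z,z')=-I(z')+o(|z'|)$. The projection $a\mapsto\a$ is a bijection from $\partial_+\hat D$ onto $\Theta$.
\item[(ii)] Let (R) hold at $a\in\partial_+\hat D$ and let $z_n$ tend to $V(a)$. Then every limit point of $K(\cdot,z_n)$ is of the form $h_{a,c}$ with $0\le c\le c(a)$. If $\psi(\a)=1$ or if $\mu_0$ is light at $a$, then $K(\cdot,z_n)\to h_a$.
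\item[(iii)] Let (R) hold on all of $\partial_+\hat D$. Then $z_n$ converges to a point of the Martin boundary if and only if it tends to $V(a)$ for some $a\in\partial_+\hat D$ and the numerical sequence $K(e_d,z_n)$ converges. The minimal Martin boundary consists of those $h_a$ which are harmonic.
\end{itemize}
\end{theorem}

The functions $h_a$ that are harmonic are listed in Lemma~\ref{lem3-1}. The first corollary contains the convergence theorem of~\cite{IR10}, and shows that this theorem needs only a local Cram\'er condition.

\begin{cor}\label{cor1}
Assume only (H1), and let both laws be light at $a\in\partial_+D_\Theta$; under (H0) this means that $\varphi$ and $\varphi_0$ are finite near $a$. Then $K(\cdot,z_n)\to h_a$ whenever $|z_n|\to\infty$ and $z_n/|z_n|$ approaches the normal cone to $D_\Theta$ at $a$.
\end{cor}

For the orthogonal reflection, the convergence criterion of~\cite{IR10} survives with no moment at all.

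\begin{cor}\label{cor2}
Assume (H1), let $\mu_0$ be the image of $\mu$ under $w\mapsto w^+$, and let $\mu$ be fully regular on $\partial_+\hat D$. Then $z_n$ converges to a point of the Martin boundary if and only if it tends to some $V(a)$. The Martin boundary is homeomorphic to $\Theta$.
\end{cor}

In general the parameter $c$ is really present. The next theorem determines its values when the interior law satisfies the condition of Ney and Spitzer.

\begin{theorem}\label{th2}
Assume (H0)--(H2). Let $\varphi$ be finite in a neighborhood of $D$ and let $\mu_0$ be regular on $\partial_+\hat D$. For $a\in\partial_+\hat D$, denote by $M(a)$ the set of $c$ such that $h_{a,c}$ belongs to the Martin boundary. Then
\begin{itemize}
\item[(i)] $M(a)=\{0\}$ if $\varphi_0(\ol a)=1$ or $a\notin\partial_+D$;
\item[(ii)] $M(a)=\{c(a)\}$ if $\varphi_0$ is finite near $a$;
\item[(iii)] $M(a)=[0,c(a)]$ if $a$ is a limit of points of $\partial_+D\setminus\hat D$;
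\item[(iv)] if $\a$ is interior to the projection of $D$, $|z_n|\to\infty$ and $z_n/|z_n|\to q\in V(a)$ with $a\cdot q<\sigma_D(q)$, then $K(z,z_n)\to e^{\ol a\cdot z}$.
\end{itemize}
\end{theorem}

For instance, let $\mu$ be finitely supported, satisfy (H0) and have a mean $m$ with positive last coordinate. Let $\mu_0(w)$ be proportional to $(1+|w|)^{-s}$, with any $s>d$. Then $\partial_+\hat D=\{0\}$ and $u_0(z)=r^y$ with some $r<1$. In every dimension the Martin boundary is the segment
\[
\{\,\theta+(1-\theta)r^y : 0\le\theta\le1\,\},
\]
and only its endpoint $1$ is harmonic. The limit is $r^y$ in all directions other than $m/|m|$, while every point of the segment is a limit in the direction $m/|m|$.

Away from the boundary hyperplane, bounded vertical jumps make any assumption on the horizontal tails unnecessary.

\begin{theorem}\label{th3}
Assume (H1) and let the last coordinate be bounded on the supports of $\mu$ and $\mu_0$. Then (H2) holds. If $|z_n|\to\infty$ and $z_n/|z_n|\to q\in V(a)$, where $a\in\partial_+\hat D$ and $q\cdot e_d>0$, then every limit point of $K(\cdot,z_n)$ is of the form $h_{a,c}$ with $0\le c\le c(a)$. If moreover $\mu_0(w)\le M\sum_{|b|\le M}\mu(w+b)$ for some $M$ and all $w$, then $K(\cdot,z_n)\to h_a$.
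\end{theorem}

One would like to have Theorem~\ref{th1} for arbitrary laws. This is false: neither part of (R) can be omitted, and Theorem~\ref{th3} does not extend to tangential directions.

\begin{theorem}\label{th4}
(i) Let $\mu$ be irreducible and finitely supported, satisfy (H0) and have a mean with positive last coordinate. Let $f\ge0$ be non-decreasing with $f(r)=o(r)$. There is a law $\mu_0$ on $\Z^{d-1}\times\{0,1\}$ with $\sum_w\mu_0(w)e^{f(|w|)}<\infty$ such that (H1) and (H2) hold and the Martin boundary contains topological simplices of every dimension. They consist of limits along the ray $\N e_1$.

(ii) There is a walk on $\Z\times\N$ with bounded vertical jumps, satisfying (H0)--(H2), for which both laws are regular on $\partial_+\hat D$ and some point of the Martin boundary is not of the form $h_{a,c}$.
\end{theorem}

Two questions are left open. Theorem~\ref{th2} does not compute $M(a)$ when $c(a)>0$ and $\partial C$ touches $\partial_+D$ at $a$ without cutting it, although Theorem~\ref{th1} applies there. If (H2) fails, we do not describe the directions in which a big vertical jump from the boundary is advantageous.

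\subsection{The overview of the proof}
The logarithmic asymptotics of Green's function are obtained by a classical subadditivity argument, which needs no moments. An optimal trajectory has up to three parts: a walk along the boundary, one big jump from the boundary and a walk in the interior. They correspond to the sets $\Theta$, $C$ and $D$. The effect of big jumps on decay rates is known as saturation for homogeneous models, see Aoun, Ioffe, Ott and Velenik~\cite{AIOV}.

The main step is a ratio limit theorem for horizontal shifts. For trajectories with many steps we use the Bernoulli part decomposition of Foley and McDonald~\cite{FM}, as developed in~\cite{IR08,IR20}. We apply it to a time reversal of the chain, so that all directions are treated at once. In~\cite{IR08,IR20} the trajectories with few steps are negligible because of the exponential moments. Here they may carry almost all of Green's function. We make one of their big jumps absorb the shift, choosing this jump by a slowly varying partition of unity.

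The limit of the Martin kernel need not be harmonic, so the list of harmonic functions does not identify it. We show that its defect of harmonicity in the interior is a multiple of $e^{a\cdot z}$. The resulting equation is solved with ladder heights, following Doney~\cite{Doney}, and with a lemma of Shanbhag~\cite{Shanbhag}. The first counterexample uses very sparse jumps, a device also employed by Gou\"ezel~\cite{Gouezel} on non-amenable groups.

Section~\ref{sec2} contains preliminary results, and Section~\ref{sec3} studies the functions $h_{a,c}$. The large deviation estimates and the ratio limit theorem are proved in Sections~\ref{sec4} and~\ref{sec5}. Section~\ref{sec6} gives the proof of Theorem~\ref{th1} and its corollaries, Section~\ref{sec7} the proofs of Theorems~\ref{th2} and~\ref{th3}, and Section~\ref{sec8} the proof of Theorem~\ref{th4}.

\section{Preliminary results}\label{sec2}

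We begin with the communication condition (compare~\cite{IR08,IR10}).

\begin{lemma}\label{lem2-1}
There are $L\ge1$ and $\theta>0$ such that any $z,z'\in E$ with $|z-z'|=1$ are joined by a trajectory of at most $L$ steps having probability at least $\theta$. If $z,z'\in E_+$, it can be chosen in $E_+$.
\end{lemma}
\begin{proof}
Write each unit vector as a sum of points of the support of $\mu$, arranged by decreasing last coordinate. The height along the corresponding path is a concave function of time. If $z\in E_+$, it is therefore positive before the last step, and the path is a trajectory of $(Z(t))$. From $z\in E_0$, make a fixed jump into $E_+$ and then a bounded number of such moves.
\end{proof}

Let $F(z,z')$ be the probability of visiting $z'$ at some time $t\ge0$ starting from $z$. For $z,z'\in E_+$, let $F_+(z,z')$ be the probability of doing so before $\tau$. Both functions are supermultiplicative, and
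\be\label{e2-1}
h(z)\ge F(z,z')h(z')
\ee
for every superharmonic $h\ge0$. Since $G\ge P^tG$ and $G\ge GP^t$, Lemma~\ref{lem2-1} shows that $\log G$ is Lipschitz in both variables. It also shows that the successive visits to $E_0$ form an irreducible, possibly killed, random walk. We denote its jump law by $\nu$; the generating function of $\nu$ is $\psi$. This walk, and hence $(Z(t))$, is automatically transient when $\Theta\ne\{0\}$, as in~\cite{IR10}, because it then has a non-constant positive superharmonic function.

\begin{lemma}\label{lem2-2}
Let $\lambda$ be regular at $a$ and $b\in E_0$, or fully regular at $a$ and $b\in\Z^d$. For $0<\eps<1$ let $B=\{w: e^{a\cdot b}\lambda(w+b)<(1-\eps)\lambda(w)\}$. Then for some $\eta>0$,
\be\label{e2-2}
\sum_{w\in B}\lambda(w)\exp\bigl(\langle a,w\rangle+2\eta|w|\bigr)<\infty .
\ee
If $\lambda$ is light at $a$, this holds with $B=\Z^d$.
\end{lemma}
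\begin{proof}
The set $B$ contains no $a$-heavy sequence. Hence there is $\eta>0$ such that $\lambda(w)\le\exp(-\langle a,w\rangle-3\eta|w|)$ for all but finitely many $w\in B$.
\end{proof}

\begin{lemma}\label{lem2-3}
If $\mu$ is of the form \eqref{e1-3}, it is fully regular on $D$. If $\mu_0$ is of this form, it is regular on $C$ and (H2) holds.
\end{lemma}
\begin{proof}
We have $\log\ell(w)=o(|w|)$. It suffices to consider heavy sequences with a limit direction $q$, along which the ratio in the definition tends to $e^{-\gamma q\cdot b}$.

For $\mu$, every $a\in D$ satisfies $|a|\le\gamma$, and heaviness gives $\langle a,q\rangle\ge\gamma$. This forces $a=\gamma q$.

For $\mu_0$ we have $C=\{a:|a^+|\le\gamma\}$. So $\sigma_C(q)=\gamma|q|$ on the upper half-space and $\sigma_C=\infty$ elsewhere, which gives (H2). Heaviness gives $a^+\cdot q\ge a\cdot q\ge\gamma$. Thus $a^+=\gamma q$, and $a\cdot b=\gamma q\cdot b$ for $b\in E_0$.
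\end{proof}

For $a\in D$, let $(S_a(t))$ be the irreducible random walk on $\Z$ with the sub-probability jump law
\[
\mu_a(k)=\sum_x\mu(x,k)e^{a\cdot(x,k)} .
\]
Let $g_a$ be its Green's function when it is also killed upon leaving $\{1,2,\ldots\}$.

\begin{lemma}\label{lem2-4}
For all $y,y'\ge1$, one has $g_a(y,y')\le y'g_a(1,1)<\infty$.
\end{lemma}
\begin{proof}
The walk is killed from $1$ with positive probability, so $g_a(1,1)<\infty$. The maximum principle gives $g_a(y,y')\le g_a(y',y')$ and, applied to the reversed walk, $g_a(1,k)\le g_a(1,1)$. Splitting the visits to $y'$ according to the current minimum $j$, we get $g_a(y',y')\le\sum_{j=1}^{y'}g_a(1,y'-j+1)$.
\end{proof}

\section{Superharmonic functions}\label{sec3}

Let $a\in D_\Theta$ and start $S_a$ at $0$. Let $U$ be the renewal measure of its strict descending ladder heights. By time reversal,
\[
U(k)=\sum_{t\ge0}\P\bigl(S_a(t)=k,\ S_a(j)<0\text{ for }1\le j\le t\bigr),
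\]
and $U(k)\le1=U(0)$. Let $\chi$ be the law of $S_a$ at the first time $t\ge1$ when $S_a(t)\ge0$, and let $\chi_a\le1$ be its total mass. Adding one step in the above formula yields the Wiener--Hopf identity $\delta_0+U*\mu_a=U+\chi$.

Consequently, if $g\ge0$ vanishes on $\{y\le0\}$ and $f(y)=\sum_kU(k)g(y+k)$, then
\be\label{e3-1}
g(y)+\sum_k\mu_a(k)f(y+k)=f(y)+\sum_{k\ge0}\chi(k)g(y+k),\qquad y\ge1 .
\ee
Note that $\chi(1)>0$. This is clear if $\mu_a(1)>0$. Otherwise, write $1$ as a sum of non-zero jumps in increasing order; all intermediate sums are then negative.

\begin{lemma}\label{lem3-1}
The functions $u_a$ and $v_a$ are finite, $v_a(z)\le ye^{a\cdot z}$, $v_a(e_d)=e^\beta$, and
\be\label{e3-2}
e^{-a\cdot z}(h_{a,c}-Ph_{a,c})(z)=
\begin{cases} c\,(1-\chi_a), & z\in E_+,\\
1-\psi(\a)-c\sum_w\mu_0(w)v_a(w), & z\in E_0,
\end{cases}
\ee
where $0\cdot\infty=0$. In particular, $h_a$ is harmonic if and only if either $\psi(\a)=1$, or $c(a)>0$ and $\chi_a=1$. Under (H0), the formulas \eqref{e1-2} hold, in fact for every $a\in D$.
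\end{lemma}
\begin{proof}
Since $\sum_w\mu_0(w)u_a(w)=\psi(\a)\le1$, the function $u_a$ is finite at some $w\in E_+$. It is finite everywhere because $u_a(w)\ge F_+(w,z)u_a(z)$. By the Markov property, $Pu_a=u_a$ on $E_+$ and $Pu_a=\psi(\a)u_a$ on $E_0$. Next, $v_a(z)=e^{a\cdot z}\sum_{k>-y}U(k)$, and \eqref{e3-1} with $g=1$ on $\{y\ge1\}$ gives \eqref{e3-2}.

Under (H0) we argue as in~\cite[Lemma~2.2]{IR10}. The convex function $\varphi(\a,\cdot)$ is finite and continuous on $(-\infty,\beta]$. Hence $\varphi(\ol a)=1$ and $S_{\ol a}$ has non-positive mean. It therefore visits every lower level almost surely, and \eqref{e1-2} follows by undoing the twist.
\end{proof}

\begin{prop}\label{pr3-1}
Let $h\ge0$ be superharmonic, with $h(0)=1$ and $h(z+b)=e^{a\cdot b}h(z)$ for all $z\in E$, $b\in E_0$. Suppose that either $\psi(\a)=1$, or
\be\label{e3-3}
h(0,y)\le e^{\beta y+o(y)}\qquad\text{and}\qquad (h-Ph)(z)=\kappa e^{a\cdot z}\ \text{ on }E_+
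\ee
for some $\kappa\ge0$. Then $h=h_{a,c}$ with $0\le c\le c(a)$.
\end{prop}
\begin{proof}
Optional stopping gives $h\ge u_a$, with equality on $E_0$. If $\psi(\a)=1$, then $h-u_a$ is superharmonic and vanishes at $0$, so it vanishes everywhere by \eqref{e2-1}.

Assume \eqref{e3-3}. Let $f(y)=e^{-\beta y}(h-u_a)(0,y)$ for $y\ge1$, and $f(y)=0$ otherwise. Then $f(y)=\kappa+\sum_k\mu_a(k)f(y+k)$ for $y\ge1$. With $T$ the first time when $S_a<0$, put
\[
g(y)=f(y)-\E\bigl(f(y+S_a(T));\,T<\infty\bigr).
\]
Optional stopping shows that $0\le g\le f$, and a finite iteration gives $f(y)=\sum_kU(k)g(y+k)$. By \eqref{e3-1},
\[
g(y)=\kappa+\sum_{k\ge0}\chi(k)g(y+k),\qquad y\ge1 .
\]
Iterating, we get $g\ge\kappa'$, where $\kappa'=\sum_{j\ge0}\kappa\chi_a^j$. So $\kappa'$ is finite, and $g_0=g-\kappa'$ is a non-negative solution of $g_0(y)=\sum_k\chi(k)g_0(y+k)$, $y\ge1$.

For a sub-probability $\chi$ on $\N$ with $\chi(1)>0$, Shanbhag's lemma~\cite{Shanbhag} states that every non-zero non-negative solution of this equation is proportional to $s^y$, where $s>0$ and $\sum_k\chi(k)s^k=1$. Here $s\ge1$ because $\chi_a\le1$, and $s\le1$ because $g_0(y)\le e^{o(y)}$. Hence $g$ equals a constant $c$ on $\{y\ge1\}$, that is, $h=u_a+cv_a$. Finally $c\le c(a)$ by \eqref{e3-2}.
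\end{proof}

\section{Large deviation estimates}\label{sec4}

\begin{lemma}\label{lem4-1}
For $b\in E_0$, and uniformly in $z,z'\in E_+$ as $|z'-z|\to\infty$,
\begin{gather*}
-\sigma_\Theta(b)-o(|b|)\le\log F(0,b)\le-\sigma_\Theta(b),\\
\log F_+(z,z')\ge-\sigma_D(z'-z)-o(|z'-z|).
\end{gather*}
\end{lemma}
\begin{proof}
Let $\lambda$ be an irreducible sub-probability on $\Z^k$ with generating function $\hat\lambda$, and let $e^{-f(z)}$ be the probability that the corresponding walk visits $z$ from $0$. The function $f$ is subadditive and $0\le f(z)\le M|z|$, so it is Lipschitz. Hence $J(z)=\lim_nf(nz)/n$ extends to a finite, convex, positively homogeneous function on $\R^k$, and $J(z)\le f(z)\le J(z)+o(|z|)$. Thus $J$ is the support function of
\[
A=\{a: a\cdot z\le f(z)\text{ for all }z\in\Z^k\}.
\]
If $\hat\lambda(a)\le1$, then $e^{a\cdot z}$ is superharmonic and $a\in A$. Conversely, if $a\in A$, then $\lambda^{*t}(z)e^{a\cdot z}\le1$ for all $t$ and $z$. For the restriction $\lambda'$ of $\lambda$ to a finite set, this gives $\hat\lambda'(a)^t=O(t^k)$, so $\hat\lambda'(a)\le1$. Therefore $A=\{\hat\lambda\le1\}$. The choice $\lambda=\nu$ proves the first assertion.

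Now take $\lambda=\mu$. Let $r=|z'-z|\to\infty$ and, by compactness, $(z'-z)/r\to q$. Given $\eps>0$, choose $w\in\Z^d$ with $|w/|w|-q|<\eps$ and $f(w)<\sigma_D(w)+\eps|w|$. For some $R$, the walk reaches $w$ without leaving the ball of radius $R$ with probability at least $\exp(-\sigma_D(w)-\eps|w|)$. Go from $z$ to $z+\lceil2\eps r\rceil e_d$ by Lemma~\ref{lem2-1}, and then make $\lfloor r/|w|\rfloor$ such moves. For large $r$ they stay in $E_+$ and end at a distance $O(\eps r)$ from $z'$, which is covered by Lemma~\ref{lem2-1}. Hence $\log F_+(z,z')\ge-r\sigma_D(q)-O(\eps r)$.
\end{proof}

\begin{lemma}\label{lem4-2}
Let $a\in D_\Theta$ and $\varphi_0(a)<\infty$. There is a positive measure $m_a$ on $E$ such that $m_aP\le m_a$, $m_a(z+b)=e^{-a\cdot b}m_a(z)$ for $b\in E_0$, and, with a constant $M_a$,
\be\label{e4-1}
G(0,z)/G(0,0)\le m_a(z)\le M_a(1+y)e^{-a\cdot z} .
\ee
\end{lemma}
\begin{proof}
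Let $N(b,z)=\sum_{t\ge0}\P_b(Z(t)=z,\ t<\tau)$ and $m_a(z)=\sum_{b\in E_0}e^{-a\cdot b}N(b,z)$. This measure is positive by Lemma~\ref{lem2-1}. On $E_+$ we have $m_aP=m_a$. On $E_0$ we have $m_a(z)=e^{-a\cdot z}$ and $m_aP=\psi(\a)m_a$. For $y\ge1$, translation invariance and Lemma~\ref{lem2-4} give
\[
m_a(z)e^{a\cdot z}=\sum_{w\in E_+}\mu_0(w)e^{a\cdot w}g_a(w\cdot e_d,y)\le\varphi_0(a)g_a(1,1)\,y .
\]
Finally, the last visit to $E_0$ gives $G(0,z)=\sum_bG(0,b)N(b,z)$, where $G(0,b)=F(0,b)G(0,0)\le e^{-a\cdot b}G(0,0)$.
\end{proof}

\begin{prop}\label{pr4-1}
Under (H1), for every $a\in D_\Theta\cap C$,
\be\label{e4-2}
\log G(0,z)\le-a\cdot z+o(|z|).
\ee
Under (H1) and (H2),
\be\label{e4-3}
\log G(0,z)\ge\log F(0,z)\ge-I(z)-o(|z|).
\ee
Under (H1) alone, \eqref{e4-3} holds with $\sigma_{D_\Theta}$ in place of $I$.
\end{prop}
\begin{proof}
To get \eqref{e4-2}, apply \eqref{e4-1} at $sa$ and let $s\uparrow1$.

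For the lower bounds, let either $C'=\R^d$, or $C'=C$ if the second alternative of (H2) holds. Let $r_n=|z_n|\to\infty$ and $z_n/r_n\to q$. Take any decomposition $q=q_1+q_2+q_3$ with $q_1$ horizontal and $\sigma_{C'}(q_2)<\infty$. Choose $b_n\in E_0$ with $b_n/r_n\to q_1$. If $q_2\ne0$, choose by (H2) points $w_n$ with $w_n/r_n\to q_2$ and $\log\mu_0(w_n)\ge-r_n\sigma_{C'}(q_2)-o(r_n)$. If $q_2=0$, take $w_n=0$. Then
\[
F(0,z_n)\ge F(0,b_n)\,F(0,w_n)\,\theta\,F_+(b_n+w_n+e_d,z_n+e_d)\,\theta .
\]
Since $F(0,w_n)\ge\mu_0(w_n)$ and $F(0,0)=1$, Lemma~\ref{lem4-1} yields
\[
\liminf_n r_n^{-1}\log F(0,z_n)\ge-\sigma_{\Theta\times\R}(q_1)-\sigma_{C'}(q_2)-\sigma_D(q_3).
\]
The infimal convolution of these three support functions is convex and lies between $0$ and $\sigma_D$, so it is continuous. By~\cite[Corollary~16.4.1]{R}, its closure is the support function of $(\Theta\times\R)\cap C'\cap D$. This proves both lower bounds.
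\end{proof}

\section{Ratio limit theorem}\label{sec5}

The first lemma is a matrix form of the Bernoulli part decomposition.

\begin{lemma}\label{lem5-1}
Let $Q$ be a non-negative matrix on $E$ or on $\Z^d$ with column sums at most $1$. Suppose that $Q$ and its index set are invariant under the shift by $b\ne0$, and that $Q^L(z,z)\ge\theta'>0$ and $Q^L(z,z+b)\ge\theta'$ for all $z$. Then for $0<\eps<1$ and all $t$,
\[
Q^t(z,z'+b)\ge(1-\eps)Q^t(z,z')-R_t(z,z'),
\]
where $0\le R_t\le Q^t$ and the column sums of $R_t$ are at most $M'e^{-\eta' t}$. The constants $M',\eta'>0$ depend only on $L$, $\theta'$ and $\eps$.
\end{lemma}
\begin{proof}
Let $T$ be the permutation matrix with $T(z,z+b)=1$. Write $Q^L=\theta'({\rm Id}+T)+R$. The matrix $R$ is non-negative, commutes with $T$ and $Q$, and has column sums at most $1-2\theta'$. For $t=kL+l$ with $0\le l<L$,
\[
Q^t=\sum_{i+j\le k}c_{i,j}\,T^iR^{k-i-j}Q^l,\qquad c_{i,j}=\frac{k!\,(\theta')^{i+j}}{i!\,j!\,(k-i-j)!}.
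\]
Let $R_t$ be the part of this sum where $j<(1-\eps)(i+1)$. Its column sums are bounded by the probability of this inequality under the multinomial law with parameters $k$ and $(\theta',\theta',1-2\theta')$. This probability is exponentially small in $k$. For the other terms,
\[
c_{i+1,j-1}=c_{i,j}\,j/(i+1)\ge(1-\eps)c_{i,j}.
\]
Hence $Q^tT^{-1}\ge(1-\eps)(Q^t-R_t)$, and $Q^tT^{-1}(z,z')=Q^t(z,z'+b)$.
\end{proof}

\begin{prop}\label{pr5-1}
Assume (H1) and (H2). Let $\mu$ and $\mu_0$ be regular at $a\in\partial_+\hat D$ and let $z_n$ tend to $V(a)$. Then
\be\label{e5-1}
\lim_n G(z,z_n+b)/G(z,z_n)=e^{-a\cdot b},\qquad z\in E,\ b\in E_0 .
\ee
\end{prop}
\begin{proof}
It suffices to show that the lower limit is at least $e^{-a\cdot b}$ when $|b|=1$. Indeed, the same bound for $z_n+b$ and $-b$ gives the upper limit, and a general $b$ is a sum of unit vectors. Let $r_n=|z_n|$ and $0<\eps<1$. By \eqref{e4-3},
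\be\label{e5-2}
G(z,z_n)\ge\exp(-a\cdot z_n-o(r_n)).
\ee
Within this proof we replace each law $\lambda\in\{\mu,\mu_0\}$ by $(\delta_0+\lambda)/2$. This doubles $G$ and preserves regularity and the inequalities $m_{sa}P\le m_{sa}$.

\medskip\noindent{\em Step 1: short trajectories.}
Let $B_\lambda$ be the set of Lemma~\ref{lem2-2}, and let $\eta$ satisfy \eqref{e2-2} for both laws. A sequence of jumps $\omega=(w_1,\ldots,w_t)\in(\Z^d)^t$ performed from $z$ has probability $W(\omega)=\prod_i\lambda_i(w_i)$, where $\lambda_i\in\{\mu,\mu_0\}$ is determined by the height before the $i$-th jump. Call $i$ \emph{bad} if $w_i\in B_{\lambda_i}$ and \emph{good} otherwise.

Let $\Omega_t$ be the set of sequences leading to $z_n$, and let $\omega^i$ be obtained from $\omega$ by adding $b$ to $w_i$. This operation changes no height, so it is a bijection from $\Omega_t$ onto the set of sequences leading to $z_n+b$. Put
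\[
\rho(w)=|w|+1/\eps,\qquad \pi_i(\omega)=\rho(w_i)\Big/\sum_{j=1}^t\rho(w_j).
\]
Since $\rho(w+b)\ge(1-\eps)\rho(w)$, we have $\pi_i(\omega^i)\ge(1-\eps)\pi_i(\omega)$. The $\pi_i$ sum to one, so
\be\label{e5-3}
\begin{split}
e^{a\cdot b}p^{(t)}(z,z_n+b)&=e^{a\cdot b}\sum_{i=1}^t\sum_{\omega\in\Omega_t}W(\omega^i)\pi_i(\omega^i)\\
&\ge(1-\eps)^2\sum_{\omega\in\Omega_t}W(\omega)\sum_{i\text{ good}}\pi_i(\omega).
\end{split}
\ee
For $\omega\in\Omega_t$ we have $\sum_j\rho(w_j)\ge|z_n-z|$. The inner sum is therefore at least $1-\eps$ outside the set
\[
\Omega_t'=\Bigl\{\omega\in\Omega_t:\sum_{i\text{ bad}}\rho(w_i)>\eps|z_n-z|\Bigr\}.
\]
To estimate $W(\Omega'_t)$, fix $0<s<1$ with $(1-s)|a|\le\eta\eps/4$, and let
\[
M=2+\sum_{\lambda\in\{\mu,\mu_0\}}\sum_w\lambda(w)\exp\bigl(s\langle a,w\rangle+\eta\rho(w)\mathbf 1_{B_\lambda}(w)\bigr).
\]
This number is finite. The sums over $B_\lambda$ converge by \eqref{e2-2}. The remaining sums converge because $\varphi_0(sa)<\infty$ and, for the original law,
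\[
\sum_w\mu(w)e^{s\langle a,w\rangle}\le\varphi(sa)+u_{sa}(e_d)<\infty .
\]
The displacement caused by a jump $w$ lies on the segment $[w,w^+]$. Hence $a\cdot(z_n-z)\le\sum_i\langle a,w_i\rangle$ on $\Omega_t$, and the exponential Chebyshev inequality gives
\[
W(\Omega_t')\le M^t\exp\bigl(-sa\cdot(z_n-z)-\eta\eps|z_n-z|\bigr).
\]
Let $\delta=\eta\eps/(4\log M)$. The sum of these bounds over $t\le\delta r_n$ is $O(e^{-a\cdot z_n-\eta\eps r_n/2})$. By \eqref{e5-2} and \eqref{e5-3},
\be\label{e5-4}
e^{a\cdot b}\sum_{t\le\delta r_n}p^{(t)}(z,z_n+b)\ge(1-\eps)^3\sum_{t\le\delta r_n}p^{(t)}(z,z_n)-o(G(z,z_n)).
\ee

\noindent{\em Step 2: long trajectories.}
For $0<s<1$, the matrix $Q(z,z')=m_{sa}(z)p(z,z')/m_{sa}(z')$ is invariant under horizontal shifts and has column sums at most $1$. Padding the trajectories of Lemma~\ref{lem2-1} with zero jumps, we see that Lemma~\ref{lem5-1} applies with $\theta'=2^{-L}\theta e^{-|a|}$. Thus, with $M'$ and $\eta'$ independent of $s$,
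\[
e^{sa\cdot b}p^{(t)}(z,z_n+b)\ge(1-\eps)p^{(t)}(z,z_n)-M'e^{-\eta't}\,m_{sa}(z_n)/m_{sa}(z).
\]
Now choose $s$ with $(1-s)|a|\le\min\{\eps,\eta'\delta/2\}$. By \eqref{e4-1}, the sum of the last terms over $t>\delta r_n$ is $O(r_ne^{-a\cdot z_n-\eta'\delta r_n/2})$. So \eqref{e5-4} also holds for the sums over $t>\delta r_n$. We add the two inequalities and let $\eps\to0$.
\end{proof}

\section{Proof of Theorem~\ref{th1}}\label{sec6}

In the next two lemmas we assume (H1) and (H2), and we fix $a\in\partial_+\hat D$ and a unit vector $q\in V(a)$. We suppose that \eqref{e5-1} holds for every sequence going to infinity with limit direction $q$. Let $z_n$ be such a sequence, with $K_n=K(\cdot,z_n)\to h$ pointwise. By \eqref{e5-1} and translation invariance,
\be\label{e6-1}
h(z+b)=e^{a\cdot b}h(z),\qquad z\in E,\ b\in E_0 .
\ee

\begin{lemma}\label{lem6-1}
For every $\eps>0$ there is $M$ such that $K_n(z)\le Me^{a\cdot z+\eps|z|}$ for all large $n$ and all $z\in E$.
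\end{lemma}
\begin{proof}
We first show that for every $\eps'>0$ and all large $n$,
\be\label{e6-2}
K_n(b)=G(0,z_n-b)/G(0,z_n)\le e^{a\cdot b+\eps'|b|},\qquad b\in E_0 .
\ee
Since \eqref{e5-1} holds for all sequences with direction $q$, there is a conical neighborhood of $q$ in which, far from the origin,
\[
|\log G(0,z'-b)-\log G(0,z')-a\cdot b|\le\eps'/d
\]
for the unit vectors $b\in E_0$. Summing along a shortest lattice path gives \eqref{e6-2} for $|b|\le\delta|z_n|$, with some $\delta>0$. For $|b|>\delta|z_n|$, apply \eqref{e4-2} to the numerator and \eqref{e4-3} to the denominator. Both error terms are $o(|b|)$.

As $a+(\eps/3)e_d\notin\hat D$, there is a vector $q'$ with $I(q')<a\cdot q'+(\eps/3)q'\cdot e_d$. Since $I(q')\ge a\cdot q'$, the last coordinate of $q'$ is positive, and we normalize it to $1$. Given $z=(x,y)$, choose $b\in E_0$ with $|z-b-yq'|\le d$. By \eqref{e2-1}, \eqref{e4-3} and \eqref{e6-2},
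\[
K_n(z)\le K_n(b)/F(0,z-b)\le M\exp\bigl(a\cdot z+\eps'|b|+2\eps y/3\bigr).
\]
Here $|b|\le(1+|q'|)|z|+d$, so it remains to take $\eps'$ small enough.
\end{proof}

Let $\Delta=h-Ph$. Since $K_n$ is harmonic outside $z_n$,
\be\label{e6-3}
\Delta(z)=\lim_{R\to\infty}\ \lim_{n\to\infty}\sum_{|w|>R}\lambda(w)K_n\bigl((z+w)^+\bigr),
\ee
where $\lambda$ is the jump law at $z$. The balls can be replaced here by any exhausting sequence of finite sets.

\begin{lemma}\label{lem6-2}
If $\mu$ is fully regular at $a$, then $\Delta(z)=\kappa e^{a\cdot z}$ on $E_+$ for some $\kappa\ge0$. If $\mu$ is light at $a$, then $\Delta=0$ on $E_+$. If $\mu_0$ is light at $a$, then $\Delta=0$ on $E_0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem6-1}, for fixed $z$ and $\eta>0$,
\[
K_n\bigl((z+w)^+\bigr)\le M\exp\bigl(\langle a,w\rangle+\eta|w|\bigr)
\]
for all $w$ and all large $n$. A set $B$ satisfying \eqref{e2-2} therefore does not contribute to \eqref{e6-3}. This proves the last two assertions.

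For the first one, let $z,z-b\in E_+$ and let $B$ be the set of Lemma~\ref{lem2-2} for $\mu$. Then
\[
\Delta(z-b)\ge\limsup_{R}\ \limsup_n\sum_{|w|>R,\ w\notin B}\mu(w+b)K_n\bigl((z+w)^+\bigr)\ge(1-\eps)e^{-a\cdot b}\Delta(z).
\]
Letting $\eps\to0$ and exchanging the two points, we see that $e^{-a\cdot z}\Delta(z)$ is constant on $E_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
The asymptotics in (i) follow from Proposition~\ref{pr4-1}: along a sequence with limit direction $q$, use \eqref{e4-2} at a point $a\in\hat D$ with $a\cdot q=I(q)$. Comparing with Lemma~\ref{lem4-1} on $E_0$, we find that $\Theta$ and the projection of $\hat D$ have the same support function. They are thus equal, and (i) is proved.

To prove (ii), pass to a subsequence along which $z_n/|z_n|\to q\in V(a)$ and $K_n\to h$. Proposition~\ref{pr5-1} places us in the setting of this section. If $\psi(\a)<1$, Lemmas~\ref{lem6-1} and~\ref{lem6-2} give \eqref{e3-3}. In all cases, \eqref{e6-1} and Proposition~\ref{pr3-1} yield $h=h_{a,c}$ with $0\le c\le c(a)$. If $\psi(\a)=1$, then $c=c(a)=0$. If $\mu_0$ is light at $a$, then $\Delta(0)=0$, and $c=c(a)$ by \eqref{e3-2}.

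We turn to (iii). Given $a$, the value $h_{a,c}(e_d)$ determines $c$, so the condition is sufficient by (ii). Conversely, let $K(\cdot,z_n)\to h$. Every limit direction of $z_n$ lies in some $V(a)$, and then $h(b)=e^{a\cdot b}$ on $E_0$. This determines $\a$, and hence $a$. So $z_n$ tends to a single cone $V(a)$.

By \eqref{e3-2}, a harmonic boundary point is one of the functions $h_a$. Conversely, a harmonic $h_a$ is the mean of a random minimal boundary point $h_{a'}$. Evaluating at $b$ and $2b$, for $b\in E_0$, shows that $e^{a'\cdot b}$ has mean $e^{a\cdot b}$ and variance zero. Thus $a'=a$ almost surely, and $h_a$ is minimal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
We have $a\in C$ by Lemma~\ref{lem2-2}. The proof of (ii) uses the set $\hat D$ only through \eqref{e4-3} and the facts that $a\in\partial_+\hat D$ and $a\in D_\Theta\cap C$. By the last assertion of Proposition~\ref{pr4-1}, it applies with $D_\Theta$ in place of $\hat D$.
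\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
For $a\in D_\Theta$ we have $\varphi_0(a)\le\varphi(a)+u_a(e_d)<\infty$, so (H2) holds.

We check that $\mu_0$ is regular at $a\in\partial_+\hat D$. Since $\mu_0=\mu$ on $E_+$, only $a$-heavy sequences $w_n\in E_0$ have to be considered. Let $b\in E_0$ and let $B$ be the set of Lemma~\ref{lem2-2} for $\mu$. The points $w\in B$ with $w^+=w_n$ have total $\mu$-mass $O(e^{-a\cdot w_n-2\eta|w_n|})=o(\mu_0(w_n))$. Hence $\liminf_n\mu_0(w_n+b)/\mu_0(w_n)\ge e^{-a\cdot b}$. Then $w_n+b$ is $a$-heavy too, and the same bound for $-b$ proves regularity.

Now \eqref{e6-3} holds with $\lambda=\mu$ on all of $E$. The proof of Lemma~\ref{lem6-2} therefore gives $\Delta(z)=\kappa e^{a\cdot z}$ on $E$. The two lines of \eqref{e3-2} are thus equal, which determines $c$ as a function of $a$. This proves the criterion. The map $h\mapsto(\log h(e_i))_{i<d}$ is then a continuous bijection from the compact Martin boundary onto $\Theta$.
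\end{proof}

\section{Proofs of Theorems~\ref{th2} and~\ref{th3}}\label{sec7}

Let $H_z$ be the law of the first point of $E_0$ visited from $z$, with $H_z=\delta_z$ for $z\in E_0$.

\begin{proof}[Proof of Theorem~\ref{th2}]
The law $\mu$ is light on $D$, so all of Theorem~\ref{th1} applies, and $M(a)$ is a non-empty subset of $[0,c(a)]$. If $\mu$ has mean zero, then $D=\{0\}$ and $\psi(0)=1$, and there is nothing more to prove. Otherwise $D$ is a strictly convex body with smooth boundary. Its highest and lowest points over $\a$ depend continuously on $\a$ in the projection $A$ of $D$.

\medskip\noindent{\em Proof of (i) and (ii).}
For $a\in\partial_+D$, the walk $S_a$ is not killed and has non-negative mean, so $\chi_a=1$. For the other $a\in D$, it is killed or has negative mean, so $\chi_a<1$. Lemma~\ref{lem6-2} and \eqref{e3-2} give $c(1-\chi_a)=0$ for $c\in M(a)$. Together with Theorem~\ref{th1}(ii), this proves both assertions.

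\medskip\noindent{\em Proof of (iv).}
Let $z\in E_+$ and let $G_+$ be Green's function of the walk killed at $\tau$. Then
\[
K(z,z_n)=G_+(z,z_n)/G(0,z_n)+\sum_{b\in E_0}H_z(b)K(b,z_n).
\]
Choose $a'\in D$ with $a'\cdot q>a\cdot q$. By Lemma~\ref{lem2-4}, $G_+(z,z_n)=O(|z_n|e^{-a'\cdot z_n})$, so the first term tends to zero. By \eqref{e1-2}, the generating function of $H_z$ is finite near $\a$. Hence \eqref{e6-2} allows dominated convergence in the sum, and its limit is $e^{\ol a\cdot z}$.

\medskip\noindent{\em Proof of (iii).}
We construct sequences converging to $h_a$ and to $u_a$ at the same heights, and then interpolate between them. We may assume that $c(a)>0$. Then $\psi(\a)<1$, and $h_a$ is minimal harmonic because $a\in\partial_+D$. Put $q=\nabla\varphi(a)/|\nabla\varphi(a)|\in V(a)$. We need two facts:
\be\label{e7-1}
-q\notin V(a),\qquad\text{and $\a$ is a limit of points of }\Theta\cap{\rm int}\,A .
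\ee
If $a\ne0$, strict convexity gives $a\cdot q>0$, whereas $I\ge0$; it also gives $sa\in{\rm int}\,D$ for $0<s<1$. If $a=0$, then $\psi(0)<1$ forces $q\cdot e_d>0$, and hence $0\in{\rm int}\,A$. This proves \eqref{e7-1}.

Consider the Doob transform of $(Z(t))$ by $h_a$. It returns from $E_0$ to $E_0$ with probability $\psi(\a)<1$. Its height is therefore a transient irreducible chain, and tends to infinity. Since $h_a(z')\le M(1+y')e^{a\cdot z'}$, the probability that the transform goes from a given $z\in E_+$ to $z'$ in $t<\tau$ steps is at most a constant times $(1+y')\mu^{*t}(z'-z)e^{a\cdot(z'-z)}$. By Cram\'er's bound and the Borel--Cantelli lemma, its velocity converges almost surely to $\nabla\varphi(a)$. A typical trajectory thus provides points $z_n=(x_n,y_n)$ with
\[
K(\cdot,z_n)\to h_a,\qquad y_n\to\infty,\qquad z_n/|z_n|\to q .
\]

Next let $a_j\to a$ with $a_j=(\a_j,\beta_j)\in\partial_+D\setminus\hat D$. As $\hat D$ is closed, we may take $\a_j\in{\rm int}\,A$. We claim that there are $a_j'\in\partial_+\hat D$ with $\a_j'\to\a$, and directions $q_j$ along which the Martin kernel converges to $u_{a'_j}$.
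\begin{itemize}
\item[--] If $\a_j\in\Theta$, take $\a_j'=\a_j$ and any unit vector $q_j\in V(a_j')$. Then $a'_j\notin\partial_+D$, and (i) applies.
\item[--] If $\a_j\notin\Theta$, join $\a_j$ by a segment to a point of $\Theta\cap{\rm int}\,A$ within distance $1/j$ of $\a$. This segment contains a point $\a_j'\in\partial\Theta\cap{\rm int}\,A$. Take for $q_j$ a horizontal outer normal to $\Theta$ at $\a_j'$. Then (iv) applies.
\end{itemize}
For each $j$ there is a sequence with heights $y_n$ and limit direction $q_j$. Moreover $u_{a'_j}\to u_a$ by \eqref{e1-2}. After a diagonal extraction, we obtain points $z_n'$ of the same height as $z_n$ with $K(\cdot,z_n')\to u_a$ and $z_n'/|z_n'|\to q'$. By Theorem~\ref{th1}(iii), $q'\in V(a)$.

Join $z_n$ to $z_n'$ by a horizontal nearest neighbor path at a bounded distance from the segment $[z_n,z_n']$. Since $q+q'\ne0$ by \eqref{e7-1} and $V(a)$ is a convex cone, the points of these paths tend to $V(a)$ uniformly. By \eqref{e5-1}, the increments of the bounded function $K(e_d,\cdot)$ along them tend to zero uniformly. Hence, for every $c\in[0,c(a)]$, the paths contain points $z_n''$ with $K(e_d,z_n'')\to h_{a,c}(e_d)$. Theorem~\ref{th1}(ii) gives $K(\cdot,z_n'')\to h_{a,c}$.
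\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Let $N$ bound the vertical jumps. For $a\in D_\Theta$, the ratio $u_a(w)e^{-a\cdot w}$ is positive and depends only on the height of $w$. So $\psi(\a)\le1$ implies $\varphi_0(a)<\infty$. Thus (H2) holds and $\hat D=D_\Theta$. For $a\in\partial_+\hat D$ the function $\varphi(\a,\cdot)$ is finite and continuous on $\R$, whence $\varphi(a)=1$.

Fix $z\in E$ and a non-zero $b\in\Z^d$. Let $f(z')=G(z,z')e^{a\cdot z'}$ on $E$ and $f=0$ elsewhere. On $\Z^d$ consider
\[
Q(z',z'+w)=\tfrac12(\delta_0+\mu)(w)e^{a\cdot w},
\]
which satisfies the hypotheses of Lemma~\ref{lem5-1}. Let $y_n$ be the height of $z_n$ and $k=\lfloor y_n/(2N)\rfloor$. For large $n$, every trajectory of at most $k$ steps ending at $z_n$ or $z_n+b$ stays strictly above the height of $z$. Hence $f=fQ^k$ at these two points. At the heights involved, $f=O(y_n)$ by \eqref{e4-1}. Lemma~\ref{lem5-1} gives
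\[
f(z_n+b)\ge(1-\eps)f(z_n)-O(y_ne^{-\eta'k}).
\]
Here $f(z_n)\ge e^{-o(|z_n|)}$, and $k$ is of order $|z_n|$ because $q\cdot e_d>0$. Using also $-b$, we obtain \eqref{e5-1} for all $b\in\Z^d$ and all sequences with direction $q$.

For large $n$,
\[
\sum_w\mu(w)\frac{G(0,z_n-w)}{G(0,z_n)}=1=\sum_w\mu(w)e^{a\cdot w},
\]
and the first series converges termwise to the second. Consequently
\be\label{e7-2}
\lim_{R\to\infty}\ \lim_{n\to\infty}\sum_{|w|>R}\mu(w)\frac{G(0,z_n-w)}{G(0,z_n)}=0 .
\ee
Horizontal invariance and the Lipschitz property of $\log G$ give $G((z+w)^+,z_n)\le M_z\,G(0,z_n-w)$ whenever $|w\cdot e_d|\le N$. By \eqref{e6-3} and \eqref{e7-2}, every limit point $h$ is harmonic on $E_+$. Now \eqref{e6-1}, Lemma~\ref{lem6-1} and Proposition~\ref{pr3-1} yield $h=h_{a,c}$. Under the last assumption of the theorem, \eqref{e7-2} holds for $\mu_0$ as well. Then $\Delta=0$ on $E_0$, and $c=c(a)$.
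\end{proof}

\section{Proof of Theorem~\ref{th4}}\label{sec8}

\noindent{\em Proof of (i).}
By \eqref{e1-2}, the measure $H=H_{e_d}$ has mass less than $1$, and the generating functions of all $H_z$ are finite in a common neighborhood of $0$. Let $(\pi_k)_{k\ge1}$ be finitely supported probability measures on $E_0$ such that every probability measure on $E_0$ is the $\ell^1$-limit of a subsequence. We take
\[
\mu_0=\tfrac12\delta_{e_d}+\eps_0\delta_0+\sum_{k\ge1}\eps_k\,\pi_k(\cdot-n_ke_1),\qquad \eps_k=\exp\bigl(-f(2n_k)-\sqrt{n_k}\bigr)\ \ (k\ge1),
\]
with $\eps_0=\frac12-\sum_{k\ge1}\eps_k$ and an increasing sequence $n_k$ to be chosen. The law $\nu$ is obtained by replacing $\delta_{e_d}$ with $H$. Its mass $r<1$ does not depend on the $n_k$. So (H1) holds, and (H2) holds by Theorem~\ref{th3}. Let $\nu_k$ be $\nu$ with the terms of index at least $k$ removed. Let $\Gamma=\sum_t\nu^{*t}$ and $\Gamma_k=\sum_t\nu_k^{*t}$.

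Suppose that $n_1,\ldots,n_{k-1}$ are chosen, and that the corresponding terms are supported in the ball of radius $R_k$. Choose $\gamma_k\in(0,1/k)$ with
\[
\tfrac12\sum_bH(b)e^{\gamma_kb\cdot e_1}+\tfrac12e^{\gamma_kR_k}\le(1+r)/2 .
\]
The left side bounds the generating function of $\nu_k$ at $\gamma_ke_1$, whatever the later choices. Hence, for each $z$ and all large $k$,
\[
(H_z*\Gamma_k)(n_ke_1)\le M_ze^{-\gamma_kn_k}.
\]
Since $f(r)=o(r)$, we can take $n_k$ so large that $e^{-\gamma_kn_k}\le\eps_k^2$, that $\pi_k$ is supported in the ball of radius $n_k$, and that $\eps_k\le\eps_{k-1}^2$ (or $\eps_1\le1/4$ if $k=1$). Then $\eps_0>0$ and the required moment is finite.

With $\zeta_k=\nu-\nu_k$, the resolvent identity gives
\[
\Gamma=\Gamma_k+\Gamma_k^{*2}*\zeta_k+\Gamma*\Gamma_k^{*2}*\zeta_k^{*2},
\]
where $\zeta_k=\eps_k\pi_k(\cdot-n_ke_1)+O(\eps_k^2)$ in $\ell^1$. Therefore
\[
G(z,n_ke_1)=(H_z*\Gamma)(n_ke_1)=\eps_k\,(H_z*\Gamma_k^{*2}*\pi_k)(0)+O(\eps_k^2).
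\]
As $\Gamma_k\to\Gamma$ in $\ell^1$, the Martin boundary contains, for every probability measure $\pi$ on $E_0$, the function
\[
k_\pi(z)=(H_z*\Gamma^{*2}*\pi)(0)\big/(\Gamma^{*2}*\pi)(0).
\]
The map $\pi\mapsto k_\pi$ is continuous. It is injective, because $k_\pi(b)$ is proportional to $(\Gamma^{*2}*\pi)(-b)$ on $E_0$ and $\Gamma$ has the convolution inverse $\delta_0-\nu$. It thus embeds simplices of every dimension. \qed

\medskip\noindent{\em Proof of (ii).}
Let $\mu_0=\delta_{e_2}$, $\mu(0,1)=1/2$ and $\mu(0,-1)=1/4$, and let $\mu(x,0)$ be proportional to $(1+|x|)^{-3}$ with total mass $1/4$. The height drifts upwards, (H0)--(H2) hold, $\partial_+\hat D=\{0\}$, and both laws are regular at $0$. By \eqref{e1-2},
\[
h_{0,c}(z)=2^{-y}+2c\,(1-2^{-y}).
\]
Start the walk at $(0,y)$. Given the heights, $X(t)$ is a sum of at most $t$ independent variables with law $4\mu(\cdot,0)$. If it equals $n\ge1$, one of them has modulus at least $n/t$. This event therefore has conditional probability at most $Mt^4n^{-3}$. The height dominates the unreflected walk, so
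\[
\P_{(0,y)}(Y(t)=0)\le2^{-y/2}\varphi(0,-\tfrac12\log2)^t,\qquad \varphi(0,-\tfrac12\log2)<1 .
\]
Hence $G((0,y),ne_1)\le M'2^{-y/2}n^{-3}$, while $G(0,ne_1)\ge\mu(n,0)/4$. Every limit point $h$ of $K(\cdot,ne_1)$ thus satisfies $h(0,y)\to0$ as $y\to\infty$. It also satisfies $h(e_2)=1$, because $\mu_0=\delta_{e_2}$. But the only function $h_{0,c}$ equal to $1$ at $e_2$ is the constant $1$. \qed

\end{document}
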